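\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\sm}{\setminus}

\title{$(P,\omega)$-Partitions and Irreducible Quasisymmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Weselcouch proved that the partition generating function of a connected poset is irreducible when the labeling is natural. We extend their theorem to labelings that mix natural and strict edges, including every labeling in which no directed bond of the Hasse diagram contains two strict edges, and hence every labeling of a tree. By a second method, we prove irreducibility for every labeling of an ordinal sum of two posets, neither of which is an antichain. As an application, we prove the conjecture of Aval, Djenabou, and McNamara that labeled rooted trees are distinguished by their generating functions. Finally, we show that irreducibility can fail for a connected poset if its strict edges are not required to come from a labeling.
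\end{abstract}

\maketitle

\section{Introduction}

A labeling $\omega$ of a finite poset $P$ divides the edges of its Hasse diagram into natural and strict ones. The maps $P \to \Z^+$ that increase weakly along the former and strictly along the latter are counted by a quasisymmetric function $K_{(P,\omega)}(\x)$. The subject of this paper is the factorization of this function in the ring $\QSym$.

Each connected component of $P$ contributes a factor, and McNamara and Ward \cite[Question 7.2]{MW} asked whether these factors are always irreducible. The main result in this direction is due to Liu and Weselcouch \cite[Theorem 4.19]{LW}, who answered the question when all edges are natural, or equivalently when all are strict. A special case had been treated by Hasebe and Tsujie \cite{HT}. When both kinds of edges occur, irreducibility is known for chains \cite[Proposition 8.11]{LP} and, in the ring of symmetric functions, for connected skew shapes \cite{BRvW}. It is also known for the ``fair'' posets of \cite{AAM, ADM}, which are assembled from single elements by disjoint unions and by ordinal sums whose new edges all have the same kind.

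In Section 4 we weaken the hypothesis of Liu and Weselcouch. A \emph{bond} of $P$ is the set of edges leaving an order ideal $I$ such that both $I$ and $P \sm I$ are connected. We show that a connected labeled poset has an irreducible generating function as soon as no bond contains two strict edges. The roles of strict and natural edges may even be exchanged independently in each block of the Hasse diagram (Theorem~\ref{thm:bonds}). This covers all natural labelings, all labelings whose strict edges lie on one chain, and all labelings of trees. The proof does not use the theorem of \cite{LW}. The same section contains a criterion for posets of height two and a bound on the number of irreducible factors for an arbitrary labeled poset.

In Section 5 we allow the labeling to be arbitrary. We prove that $K_{(P,\omega)}(\x)$ is irreducible for every $\omega$ whenever $P = Q \oplus R$, where $Q$ and $R$ are any posets other than antichains (Theorem~\ref{thm:ordinal}). When a summand is an antichain, we obtain the same conclusion under a condition on the edges joining the summands.

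Hasebe and Tsujie \cite{HT} used irreducibility to show that naturally labeled rooted trees have distinct generating functions, and this was extended to series-parallel posets in \cite[Theorem 5.2]{LW}. Aval, Djenabou, and McNamara \cite[Conjecture 1.3]{ADM} conjectured that rooted trees are distinguished under arbitrary labelings, and they proved this for fair trees. In Section 6 we prove their conjecture, for a class that contains the fair series-parallel posets of \cite{AAM} as well.

We do not settle the question of McNamara and Ward in general. In Section 7 we show that it has a negative answer for the oriented posets of \cite{McNamara}, in which the strict edges are chosen freely. Any complete proof must therefore use the fact that the strict edges come from a labeling.

The background for all of these results is collected in Section 2, and the specializations of $\QSym$ that they rely on are developed in Section 3.

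\section{Preliminaries}

This section fixes notation and recalls standard facts, for which we refer to \cite{GR, MW, Stanley}.

\subsection{Labeled posets}

A \emph{labeled poset} is a finite poset $P$ together with an injection $\omega\colon P \to \Z$. An \emph{edge} of $P$ is a cover relation $a \lessdot b$, with \emph{bottom} $a$ and \emph{top} $b$. It is \emph{natural} if $\omega(a)<\omega(b)$ and \emph{strict} otherwise. We call $P$ natural (respectively, strict) if all of its edges are. An \emph{isomorphism} of labeled posets is a poset isomorphism that preserves the kind of each edge.

A \emph{$(P,\omega)$-partition} is a map $\theta\colon P\to\Z^+$ such that $\theta(a)\le\theta(b)$ for each edge $a\lessdot b$, with strict inequality if the edge is strict. We write
\[K_P = K_{(P,\omega)}(\x)=\sum_\theta \prod_{a\in P}x_{\theta(a)}.\]
In contrast to \cite{LW}, the notation $K_P$ does not mean that the labeling is natural. Convex subsets of $P$, such as order ideals and filters, inherit the labeling, and their Hasse diagrams are induced subgraphs of that of $P$. Connected posets are nonempty by convention.

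A \emph{source} of $P$ is an element that is neither the top of a natural edge nor the bottom of a strict edge. Equivalently, its label is smaller than those of its neighbors, so every nonempty labeled poset has a source. A \emph{peak} is an element that is both the top of a natural edge and the bottom of a strict edge. Sources and peaks of a convex subset are always computed within that subset.

The \emph{ordinal sum} $Q\oplus R$ is obtained from the disjoint union $Q\sqcup R$ by placing all of $Q$ below all of $R$. Writing $P=Q\oplus R$ imposes no condition on the labeling of $P$.

\subsection{Quasisymmetric functions}

We work in the graded algebra $\QSym=\bigoplus_n\QSym_n$ of quasisymmetric functions over $\C$, and we set $p_1=x_1+x_2+\cdots$. For a composition $\alpha$ of $n$, let $D(\alpha)\subseteq[n-1]$ be its set of proper partial sums and $L_\alpha$ the corresponding fundamental basis element. If $q=(q_1,\dots,q_n)$ is a linear extension of $P$, let $\alpha(q)$ be the composition with $D(\alpha(q))=\{i \mid \omega(q_i)>\omega(q_{i+1})\}$. Then
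\begin{equation}\label{eq:fund}
K_P=\sum_q L_{\alpha(q)}.
\end{equation}
In particular, each $L_\alpha$ is the generating function of a labeled chain. We have $K_{Q\sqcup R}=K_QK_R$, and the coproduct of $\QSym$ is an algebra homomorphism satisfying
\begin{equation}\label{eq:coprod}
\Delta K_P=\sum_{I} K_I\otimes K_{P\sm I},
\end{equation}
where $I$ ranges over the order ideals of $P$.

The algebra $\QSym$ is a polynomial ring \cite{MR}, so it has unique factorization. Factors of homogeneous elements are homogeneous, and we always count irreducible factors with multiplicity. Let $\m$ be the ideal spanned by the homogeneous elements of positive degree. A homogeneous element of $\m$ is \emph{indecomposable} if it does not lie in $\m^2$. Such an element is irreducible.

\subsection{Automorphisms}

Two operations on labeled posets induce algebra automorphisms of $\QSym$ that fix $p_1$ (see \cite[Section 3.2]{LW}). \emph{Switching} replaces $\omega$ by $-\omega$, which exchanges natural and strict edges. \emph{Flipping} reverses both the order and the labeling, which preserves the kind of each edge. By \eqref{eq:coprod}, switching commutes with $\Delta$, and flipping does so after the tensor factors are exchanged.

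\section{Specializations of $\QSym$}

In this section we evaluate $K_P$ on one or two extra variables. The terms of highest degree in these variables will restrict the possible factors of $K_P$.

\subsection{Letters}

For $f\in\QSym$, let $f(x)=f(x,0,0,\dots)$, and let $f(\bar x)$ be the result of first switching $f$ and then making the same substitution. Thus $K_P(x)$ is $x^{|P|}$ if $P$ is natural, $K_P(\bar x)$ is $x^{|P|}$ if $P$ is strict, and each is zero otherwise. We call $x$ a \emph{natural letter} and $\bar x$ a \emph{strict letter}.

An expression with several arguments, such as $f(\bar y,\x,x)\in\QSym[x,y]$, is defined by iterating the coproduct and evaluating each tensor factor at the corresponding argument. The argument $\x$ leaves its factor unchanged. All of these maps are algebra homomorphisms, and for natural letters they agree with ordinary substitution; for instance, $f(x,\x)=f(x,x_1,x_2,\dots)$. Each statement below has a switched version, in which the two kinds of letters are exchanged, and a flipped version, in which the order of the arguments is reversed.

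Let $\partial_-f$ and $\partial_+f$ be the coefficients of $x^1$ in $f(x,\x)$ and $f(\x,x)$, respectively. Using $\bar x$ in place of $x$ gives the same coefficients. Both maps are derivations, and
\[\partial_-K_P=\sum_{a\text{ minimal}}K_{P\sm\{a\}},\qquad \partial_+K_P=\sum_{b\text{ maximal}}K_{P\sm\{b\}}.\]

\begin{lemma}\label{lem:content}
Let $H\in\QSym$ be nonzero and homogeneous. Then no nonconstant element of $\QSym$ divides $H(x,\x)$ in $\QSym[x]$.
\end{lemma}

\begin{proof}
Suppose an irreducible $g\in\QSym$ divides $H(x,\x)$. Since $g$ is prime in $\QSym[x]$, it divides $f(x,\x)$ for some irreducible factor $f$ of $H$. Setting $x=0$ shows that $g$ is a scalar multiple of $f$. The coefficients of the positive powers of $x$ in $f(x,\x)$ have smaller degree than $g$, so they vanish. This is impossible, because a nonconstant quasisymmetric function depends on its first variable.
\end{proof}

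Let $a(P)$ be the number of elements of $P$ that are tops of natural edges, $b(P)$ the number that are bottoms of strict edges, and $j(P)$ the number of sources. The next lemma is a two-variable form of a computation in \cite[Section 6.1]{LW}.

\begin{lemma}\label{lem:two}
If $P$ has a peak, then $K_P(\bar y,x)=0$. Otherwise
\[K_P(\bar y,x)=x^{a(P)}y^{b(P)}(x+y)^{j(P)}.\]
Consequently, $x+y$ divides $f(\bar y,x)$ for every $f\in\m$.
\end{lemma}

\begin{proof}
By \eqref{eq:coprod}, we must sum $y^{|I|}x^{|P\sm I|}$ over the strict ideals $I$ with natural complement. A subset $I\subseteq P$ is such an ideal exactly when it contains the bottom of every strict edge and the top of no natural edge. These requirements conflict at a peak. If there is no peak, they leave exactly the sources free. The last assertion holds because the functions $K_P$ with $P\ne\varnothing$ span $\m$.
\end{proof}

\subsection{Leading forms}

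The \emph{leading form} of a nonzero element of $\QSym[x,y]$ is its part of largest total degree in $x$ and $y$. The leading form of a product is the product of the leading forms.

Let $g$ be nonzero and homogeneous of degree $k$, and let $u\in\{y,\bar y\}$ and $v\in\{x,\bar x\}$. In both $g(u,v,\x)$ and $g(u,\x,v)$, the part of degree $k$ in $x$ and $y$ is $g(u,v)$. Hence the leading form lies in $\C[x,y]$ if and only if $g(u,v)\neq0$, and in that case it equals $g(u,v)$.

A union of ideals without peaks has no peak, since a chain $a\lessdot b\lessdot c$ lies in every ideal that contains $c$. We call the largest such ideal the \emph{rim} of $P$. If $B$ is the rim, then Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:rim}
K_P(\bar y,x,\x)=\sum_{I}x^{a(I)}y^{b(I)}(x+y)^{j(I)}K_{P\sm I},
\end{equation}
summed over the ideals $I\subseteq B$. The leading form is the term with $I=B$.

Similarly, $P$ has a largest natural ideal $N_-$, a largest strict ideal $S_-$, a largest natural filter $N_+$, and a largest strict filter $S_+$. The two ideals contain all minimal elements of $P$, and the two filters contain all maximal elements. Extracting leading coefficients in order to remove such sets is the idea behind the jump statistics of \cite{MW}. We will apply it at both ends of $P$ at once.

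\begin{lemma}\label{lem:ends}
Let $(U,u)$ be $(N_-,y)$ or $(S_-,\bar y)$, and let $(V,v)$ be $(N_+,x)$ or $(S_+,\bar x)$. The leading form of $K_P(u,\x,v)$ is
\[y^{|U\sm V|}\,x^{|V\sm U|}\,K_{U\cap V}(u,v)\,K_{P\sm(U\cup V)}.\]
If $U\cap V$ is an antichain, as it is whenever $u$ and $v$ are of different kinds, then $K_{U\cap V}(u,v)=(x+y)^{|U\cap V|}$.
\end{lemma}

\begin{proof}
We have $K_P(u,\x,v)=\sum y^{|I|}x^{|F|}K_{P\sm(I\cup F)}$, summed over disjoint pairs consisting of an ideal $I\subseteq U$ and a filter $F\subseteq V$. The pairs with $I\cup F=U\cup V$ are precisely those of the form $I=(U\sm V)\cup J$ and $F=V\sm J$, where $J$ is an ideal of $U\cap V$. Summing over $J$ gives the formula. If $u$ and $v$ are of different kinds, then the convex set $U\cap V$ is both natural and strict, so it has no edges.
\end{proof}

\begin{cor}\label{cor:ends}
Let $g$ be a factor of $K_P$ of degree $k\geq1$.
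\begin{enumerate}[(a)]
\item If $g(x)\ne0$, then $|N_-\cap N_+|\geq k$. If $g(\bar x)\ne0$, then $|S_-\cap S_+|\geq k$.
\item If $g(\bar y,x)\ne0$, then $S_-\cap N_+\ne\varnothing$. If $g(y,\bar x)\neq0$, then $N_-\cap S_+\neq\varnothing$.
\end{enumerate}
In particular, if $g(\bar x)\ne0$, then $S_+$ meets both $S_-$ and $N_-$.
\end{cor}

\begin{proof}
If $g(x)\neq0$, then $g(y,x)$ contains both $x^k$ and $y^k$, so it is coprime to $xy$. It divides the leading form in Lemma~\ref{lem:ends}, and hence it divides $K_{N_-\cap N_+}(y,x)$. If $g(\bar y,x)\ne0$, then Lemma~\ref{lem:two} shows that $x+y$ divides the leading form of $K_P(\bar y,\x,x)$, so $S_-\cap N_+\neq\varnothing$. The other halves of (a) and (b) follow by switching. Finally, $g(\bar x)\neq0$ implies $g(y,\bar x)\neq0$.
\end{proof}

These observations let us pass from a smaller poset to a larger one.

\begin{lemma}\label{lem:peel}
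Let $P$ be a labeled poset.
\begin{enumerate}[(a)]
\item If $K_{P\sm S_+}$ or $K_{P\sm S_-}$ is irreducible, then all but one of the irreducible factors $g$ of $K_P$ satisfy $g(\bar x)\ne0$. The same holds with $N_\pm$ and $g(x)$ in place of $S_\pm$ and $g(\bar x)$.
\item If $S_-\cap N_+=\varnothing$ and $K_{P\sm(S_-\cup N_+)}$ is irreducible, then $K_P$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
As a polynomial in $x$, the function $K_P(\x,\bar x)$ has leading coefficient $K_{P\sm S_+}$. If this is irreducible, then the leading coefficient of $g(\x,\bar x)$ is constant for all but one of the irreducible factors $g$. It is constant exactly when $g(\bar x)\neq0$. The other cases of (a) follow by switching and flipping.

For (b), suppose $K_P=fg$ with $f$ and $g$ nonconstant. By Lemma~\ref{lem:ends}, the leading form of $K_P(\bar y,\x,x)$ is a monomial times an irreducible element of $\QSym$. So one of the factors, say $g$, has its leading form in $\C[x,y]$. Then $g(\bar y,x)\neq0$, contrary to Corollary~\ref{cor:ends}(b).
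\end{proof}

\subsection{The factor $p_1$}

Lemma~\ref{lem:peel}(a) gives no control over factors that are nonzero on both kinds of letters. We now determine these factors.

\begin{lemma}\label{lem:p1}
If a factor $g$ of $K_P$ satisfies $g(x)\ne0$ and $g(\bar x)\ne0$, then $g$ is a scalar multiple of a power of $p_1$.
\end{lemma}

\begin{proof}
Put $z=x+y$, and view $\QSym[x,y]$ as $\QSym[x,z]$. This change of variables does not affect leading forms. For nonzero $f\in\QSym$, let $\operatorname{def}(f)$ be the $x$-degree of $f(\bar y,x,\x)\in\QSym[x,z]$ minus the $x$-degree of its leading form. This number is nonnegative, and it is additive on products.

The term of \eqref{eq:rim} indexed by $I$ has $x$-degree $a(I)+b(I)$, which is at most $a(B)+b(B)$. Thus $\operatorname{def}(K_P)=0$, and therefore $\operatorname{def}(g)=0$.

Let $k=\deg g$. By hypothesis, $g(\bar y,x)$ is nonzero and coprime to $xy$. It divides the leading form of \eqref{eq:rim}, so it equals $cz^k$ for a scalar $c$. This is the leading form of $g(\bar y,x,\x)$, and it has $x$-degree $0$. Hence $g(\bar y,x,\x)=G(x+y)$ for some $G\in\QSym[z]$.

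Setting each letter to zero in turn gives $g(z,\x)=G(z)=g(\bar z,\x)$. It follows that
\[g(y,x,\x)=g(\bar y,x,\x)=g(x+y,\x).\]
Applying this identity repeatedly, we find that $g(x_1,\dots,x_N)=c(x_1+\dots+x_N)^k$ for every $N$.
\end{proof}

\section{Irreducibility of $K_{(P,\omega)}(\x)$}

The main result of this section is Theorem~\ref{thm:bonds}, which extends \cite[Theorem 4.19]{LW}. As in \cite{LW}, the plan is to find a linear functional that vanishes on $\m^2$ but not on $K_P$.

In outline, we attach to $P$ a piecewise constant function $\phi_P$ on a real vector space. Summing $\phi_P$ over the rearrangements of a fixed vector gives a linear functional of $K_P$. A wall-crossing formula shows that $\phi_P$ vanishes when $P$ is disconnected, so this functional vanishes on $\m^2$. Under our hypothesis on bonds, the same formula shows that $\phi_P$ is nonzero and never changes sign, so no cancellation occurs in the sum.

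\subsection{The functions $\phi_P$}

The construction in this subsection is not new. It is a form of the Dynkin elements of Aguiar and Mahajan \cite[Chapter 14]{AM}, and the behavior of such functions across walls is studied in \cite{LNO, NO} in connection with the Steinmann relations. We include direct proofs of what we need.

Let $|P|=n\geq1$. For $v\colon P\to\R$ and $U\subseteq P$, write $v(U)=\sum_{a\in U}v(a)$, and let $E_P$ be the space of all $v$ with $v(P)=0$. Each nonempty proper subset $U$ defines a \emph{wall} $\{v\in E_P\mid v(U)=0\}$. Two subsets define the same wall only if they are equal or complementary. A vector is \emph{generic} if it lies on no wall. Let $\chi(\cdot)$ be $1$ or $0$ according to whether its argument is true or false.

\begin{defn}
For generic $v\in E_P$, let
\[\phi_P(v)=\sum_{q}\prod_{i=1}^{n-1}\Big(\chi\big(v(q_1)+\dots+v(q_i)>0\big)-\chi\big(\omega(q_i)>\omega(q_{i+1})\big)\Big),\]
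where $q=(q_1,\dots,q_n)$ ranges over the linear extensions of $P$.
\end{defn}

The function $\phi_P$ is locally constant, and $\phi_P(0)=1$ when $n=1$.

\begin{lemma}\label{lem:halfspace}
If $v$ is generic and $\sum_{a}\omega(a)v(a)>0$, then $\phi_P(v)=0$.
\end{lemma}

\begin{proof}
Suppose the term indexed by $q$ is nonzero, and let $s_i=v(q_1)+\dots+v(q_i)$. For $i<n$, the number $s_i$ is then positive if $\omega(q_i)<\omega(q_{i+1})$ and negative otherwise. Since $s_n=0$, summation by parts gives
\[\sum_a\omega(a)v(a)=\sum_{i=1}^{n-1}s_i\big(\omega(q_i)-\omega(q_{i+1})\big)\leq0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:wall}
Suppose $w\in E_P$ lies on the wall of $U$ and on no other wall. Let $v^+$ and $v^-$ be generic vectors sufficiently close to $w$, with $v^+(U)>0>v^-(U)$. Then
\[\phi_P(v^+)-\phi_P(v^-)=\big(\chi(U\text{ is an ideal})-\chi(P\sm U\text{ is an ideal})\big)\,\phi_U(w|_U)\,\phi_{P\sm U}(w|_{P\sm U}),\]
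where the right side is zero if neither set is an ideal.
\end{lemma}

\begin{proof}
The term indexed by $q$ is the same at $v^+$ and $v^-$ unless $q$ begins with the elements of $U$ or with those of $P\sm U$. Linear extensions of the first type exist only if $U$ is an ideal. They are then the concatenations of a linear extension of $U$ with one of $P\sm U$. For these, the factor with $i=|U|$ is larger by $1$ at $v^+$ than at $v^-$. Because $w(U)=0$, the remaining factors are those appearing in $\phi_U(w|_U)$ and $\phi_{P\sm U}(w|_{P\sm U})$. The second type is handled in the same way and contributes with the opposite sign.
\end{proof}

\begin{lemma}\label{lem:disconnected}
If $P$ is disconnected, then $\phi_P=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. Suppose that exactly one of $U$ and $P\sm U$ is an ideal. Then an edge joins the two sets, so at least one of them is disconnected. Hence the right side of Lemma~\ref{lem:wall} always vanishes. Thus $\phi_P$ is constant, and the constant is $0$ by Lemma~\ref{lem:halfspace}.
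\end{proof}

\begin{lemma}\label{lem:criterion}
If $\phi_P$ is not identically zero and does not take values of both signs, then $K_P$ is indecomposable.
\end{lemma}

\begin{proof}
Choose a generic $v$ with $\phi_P(v)\ne0$, and list its values as $u(1),\dots,u(n)$. Define a linear functional on $\QSym_n$ by
\[\Phi(L_\alpha)=\sum_{\sigma\in S_n}\prod_{i=1}^{n-1}\Big(\chi\big(u(\sigma_1)+\dots+u(\sigma_i)>0\big)-\chi\big(i\in D(\alpha)\big)\Big).\]
By \eqref{eq:fund}, every labeled poset $Q$ of size $n$ satisfies
\[\Phi(K_Q)=\sum_{\beta}\phi_Q(u\circ\beta),\]
where $\beta$ ranges over the bijections $Q\to[n]$. The degree $n$ part of $\m^2$ is spanned by the generating functions of disjoint unions of two nonempty chains, so $\Phi$ vanishes on it by Lemma~\ref{lem:disconnected}. For $Q=P$, no two summands have opposite signs, and one of them is $\phi_P(v)$. Hence $\Phi(K_P)\neq0$.
\end{proof}

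\subsection{Bonds}

It remains to control the sign of $\phi_P$ when both kinds of edges are present. By a cycle of $P$ we mean a cycle of its undirected Hasse diagram. Two edges lie in the same \emph{block} if they are equal or lie on a common cycle.

\begin{defn}
Let $P$ be connected. If $I$ is an ideal such that $I$ and $P\sm I$ are both connected, then the set of edges between them is a \emph{bond} with \emph{sides} $I$ and $P\sm I$. A set of edges of $P$, called the \emph{marked} edges, is \emph{admissible} if
\begin{enumerate}[(1)]
\item each bond contains at most one marked edge; and
\item after the kind of each marked edge is changed, no cycle contains edges of both kinds.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:inherit}
An admissible set of edges restricts to an admissible set on each side of a bond.
\end{lemma}

\begin{proof}
Condition (2) clearly passes to subgraphs. For (1), we may assume by flipping that the side is an ideal $I$. It is enough to show that each bond of $I$ is contained in a bond of $P$. Let $J$ be an ideal of $I$ such that $J$ and $I\sm J$ are connected.

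If some edge joins $I\sm J$ to $P\sm I$, then $P\sm J$ is connected, and we take the bond of $P$ defined by $J$. Otherwise $I\sm J$ is a filter of $P$. Its complement $J\cup(P\sm I)$ is connected, because some edge must join $P\sm I$ to $J$. These two sets define the required bond.
\end{proof}

Given an admissible set of edges, let $m$ be its size. Let $r$ be the number of edges in a spanning tree that are strict after the change described in (2). The number $r$ does not depend on the tree, since any two spanning trees are related by exchanges of edges along cycles. We put
\[\varepsilon(P)=(-1)^{m+r}.\]

\begin{lemma}\label{lem:sign}
Let $P$ be a connected labeled poset with an admissible set of edges. Then $\varepsilon(P)\phi_P\geq0$, and $\phi_P$ is not identically zero.
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. By induction and Lemma~\ref{lem:inherit}, both claims hold for the sides of every bond.

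Let $e$ be a marked edge if there is one, and any edge otherwise. Put $\tau=1$ if $e$ is natural and $\tau=-1$ if $e$ is strict. Consider a bond containing $e$, with sides $U$ and $P\sm U$. None of its edges other than $e$ is marked, and spanning trees of its two sides together with $e$ form a spanning tree of $P$. The total contribution of $e$ to $m+r$ is odd exactly when $e$ is strict. Therefore
\begin{equation}\label{eq:eps}
\varepsilon(P)=\tau\,\varepsilon(U)\,\varepsilon(P\sm U).
\end{equation}

Let $a$ and $b$ be the endpoints of $e$, named so that $\omega(a)<\omega(b)$. Given a generic $v$, let $v_t$ be obtained by subtracting $t$ from $v(a)$ and adding $t$ to $v(b)$. By Lemma~\ref{lem:halfspace}, $\phi_P(v_t)=0$ for large $t$. The walls met by the ray $\{v_t\mid t\geq0\}$ are those of the sets $U$ with $a\in U$, $b\notin U$, and $v(U)>0$. The wall of $U$ is met at time $t=v(U)$, at a point that we call $w_U$. After a small perturbation of $v$, we may assume that these times are distinct.

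If $e$ is natural, then $a\lessdot b$, so $P\sm U$ is never an ideal. If $e$ is strict, then $b\lessdot a$, so $U$ is never an ideal. Summing Lemma~\ref{lem:wall} along the ray and applying Lemma~\ref{lem:disconnected}, we obtain
\[\phi_P(v)=\tau\sum_U\phi_U(w_U|_U)\,\phi_{P\sm U}(w_U|_{P\sm U}),\]
where the sum is restricted to those $U$ that are sides of bonds. Each of these bonds contains $e$. Hence \eqref{eq:eps} and the inductive hypothesis give $\varepsilon(P)\phi_P(v)\geq0$.

For the second claim, let $I$ be maximal among the connected proper ideals of $P$. If $C$ is a component of $P\sm I$, then $I\cup C$ is a connected ideal, so it equals $P$. Thus $I$ is a side of a bond. Its wall is $E_I\times E_{P\sm I}$, and by induction $\phi_I\phi_{P\sm I}$ is nonzero on a nonempty open subset of this wall. Choose $w$ in this subset and on no other wall. Since $P$ is connected, $P\sm I$ is not an ideal, so Lemma~\ref{lem:wall} shows that $\phi_P$ takes two different values near $w$.
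\end{proof}

The extension of the theorem of Liu and Weselcouch now follows.

\begin{thm}\label{thm:bonds}
Let $(P,\omega)$ be a connected labeled poset. Suppose that each block satisfies at least one of the following conditions:
\begin{enumerate}[(a)]
\item no two of its strict edges lie in a common bond of $P$;
\item no two of its natural edges lie in a common bond of $P$.
\end{enumerate}
Then $K_{(P,\omega)}(\x)$ is indecomposable, and hence irreducible, in $\QSym$.
\end{thm}

\begin{proof}
Mark the strict edges in each block that satisfies (a), and mark the natural edges in the other blocks. Any two edges of a bond can be completed to a cycle by paths in its two sides, so each bond lies in a single block. Each cycle also lies in a single block. The marked edges therefore form an admissible set, and Lemmas~\ref{lem:sign} and~\ref{lem:criterion} apply.
\end{proof}

\begin{cor}\label{cor:bonds}
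A connected labeled poset has an irreducible generating function in each of the following cases:
\begin{enumerate}[(a)]
\item no cycle contains both a natural and a strict edge;
\item the Hasse diagram is a tree;
\item in each block, either the strict edges or the natural edges lie on one saturated chain.
\end{enumerate}
\end{cor}

\begin{proof}
A saturated chain leaves an ideal at most once, so it contains at most one edge of any bond. This gives (c), which contains (a) and (b).
\end{proof}

\begin{example}\label{ex:square}
The $2\times2$ square with its Schur labeling has two strict edges, which form a bond, and two natural edges, which form another. Its generating function $s_{22}=h_2^2-h_1h_3$ lies in $\m^2$. So the indecomposability in Theorem~\ref{thm:bonds} fails once a bond may contain two strict edges.
\end{example}

\subsection{Posets of height two}

The next criterion puts no condition on bonds, and it will start the induction in Section 5. Direct each edge toward the endpoint with the larger label, so that the sources are the elements with no incoming edge. Let $W(s)$ be the set of elements that can be reached from $s$ along directed paths, including $s$ itself. Call $s$ \emph{dominant} if $|W(s)|$ is as large as possible. Every dominant element is a source.

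\begin{thm}\label{thm:height}
Let $P$ be a connected labeled poset with no chain of three elements. If the dominant elements are all minimal or all maximal, then $K_P$ is indecomposable.
\end{thm}

\begin{proof}
We may assume that $|P|\geq2$. Let $A$ be the set of minimal elements, and let $d=\max_s|W(s)|$. Every subset of $P$ is convex and has no peaks.

Let $\eta(f)$ be the coefficient of $z$ in $f(\bar y,x)$ after the substitution $x=1$, $y=z-1$. (This is the functional $\eta$ of \cite{LW}.) By Lemma~\ref{lem:two}, $\eta$ vanishes on $\m^2$. The derivation $\delta=\partial_+-\partial_-$ annihilates $p_1$, so it preserves $\m$ and hence $\m^2$. For $C\subseteq P$ with $|C|\geq d$, define
\[\gamma(C)=(-1)^{|C\cap A|}\,\eta\big(\delta^{|C|-d}K_C\big).\]
Then $\gamma(C)=0$ whenever $K_C\in\m^2$, and in particular whenever $C$ is disconnected. If $C$ is connected and $|C|>d$, then its minimal elements form $C\cap A$ and its maximal elements form $C\sm A$. Hence
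\begin{equation}\label{eq:gamma}
\gamma(C)=\sum_{c\in C}\gamma(C\sm\{c\}).
\end{equation}

Now let $|C|=d$. By Lemma~\ref{lem:two}, $\eta(K_C)$ is $(-1)^{b(C)}$ if $C$ has exactly one source, and it is zero otherwise. If $s$ is the only source of $C$, then $C\subseteq W(s)$, so $s$ is dominant and $C=W(s)$. Conversely, $s$ is the only source of $W(s)$. The bottoms of strict edges in $W(s)$ are its elements in $A\sm\{s\}$. For dominant $s$, it follows that $\gamma(W(s))$ is $-1$ if $s\in A$ and $1$ otherwise.

By hypothesis, these nonzero values all have the same sign. By \eqref{eq:gamma}, so do all nonzero values of $\gamma$. We can enlarge $W(s)$ to $P$ one element at a time while keeping it connected, so \eqref{eq:gamma} gives $\gamma(P)\neq0$.
\end{proof}

\begin{cor}\label{cor:bipartite}
If $P$ is an ordinal sum of two nonempty antichains, then $K_P$ is irreducible for every labeling.
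\end{cor}

\begin{proof}
No two sources are adjacent, so all sources lie in the same summand.
\end{proof}

\subsection{The rim}

A functional that vanishes on $\m^2$ cannot detect the irreducibility of a function such as $s_{22}$. The following bound can.

\begin{thm}\label{thm:rim}
For every labeled poset $P$, the number of irreducible factors of $K_P$ is at most the number of sources of the rim of $P$.
\end{thm}

\begin{proof}
Let $g$ be an irreducible factor. Since $g(x,\x)$ depends on $x$, the leading form of $g(\bar y,x,\x)$ has positive degree in $x$ and $y$. It is therefore a sum of terms $g'(\bar y,x)g''(\x)$ with $g'\in\m$, so it is divisible by $x+y$. On the other hand, if $B$ is the rim, then $x+y$ divides the leading form of \eqref{eq:rim} exactly $j(B)$ times.
\end{proof}

\begin{example}
For a connected skew shape with its Schur labeling, the rim is the border strip along the northwest boundary. Its only source is its southwest end. We thus recover the irreducibility of connected skew Schur functions proved in \cite{BRvW}.
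\end{example}

\section{Ordinal sums}

In this section we treat arbitrarily labeled ordinal sums of two nonempty posets. The method is to shrink the summands using Lemma~\ref{lem:peel}. We start with the case of an antichain summand, where the only obstacle is the factor $p_1$.

\subsection{Sums with an antichain}

Throughout this subsection, $P=A\oplus R$, where $A$ is a nonempty antichain and $R$ is nonempty. Let $R^+$ (respectively, $R^-$) be the set of minimal elements of $R$ whose labels are larger (respectively, smaller) than all labels in $A$.

\begin{lemma}\label{lem:minimal}
If $K_{A\oplus R}$ is reducible, then $p_1$ divides $K_{A\oplus I}$ for some ideal $I$ of $R$ that is not an antichain.
\end{lemma}

\begin{proof}
After replacing $R$ by one of its nonempty ideals, we may assume that $K_{A\oplus I}$ is irreducible for every nonempty proper ideal $I$ of $R$. By Corollary~\ref{cor:bipartite}, $R$ is not an antichain. By Lemma~\ref{lem:p1}, it suffices to find an irreducible factor of $K_P$ that is nonzero on both kinds of letters.

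Suppose first that $R$ has edges of both kinds. A filter that meets $A$ contains $R$, so $N_+$ and $S_+$ are nonempty proper subsets of $R$. Hence Lemma~\ref{lem:peel}(a) applies to both of them. If the desired factor does not exist, it follows that $K_P=fg$ with $f(x)\neq0$ and $g(\bar x)\neq0$. Corollary~\ref{cor:ends}(a) then gives
\[|P|\leq|N_-\cap N_+|+|S_-\cap S_+|.\]
The two sets on the right lie in $R$, and they are disjoint because $N_-\cap S_-=A$. This is a contradiction.

In the remaining case we may assume, by switching, that $R$ is natural. Then $S_+$ is the set of maximal elements of $R$. By Lemma~\ref{lem:peel}(a), some irreducible factor $g$ satisfies $g(\bar y)=cy^k\neq0$. The sets $S_-\cap S_+$ and $S_-\cap N_+$ are antichains. By Lemma~\ref{lem:ends}, each of $g(\bar y,\bar x)$ and $g(\bar y,x)$ therefore divides a monomial times a power of $x+y$. The first is coprime to $xy$ and the second is coprime to $x$, so
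\[g(\bar y,\bar x)=c(x+y)^k\quad\text{and}\quad g(\bar y,x)=cy^{k-l}(x+y)^l\]
for some $l$. In both polynomials the coefficient of $x^1$ is $(\partial_+g)(\bar y)$. Thus $l=k$, and so $g(x)\neq0$.
\end{proof}

\begin{lemma}\label{lem:divisible}
Suppose $p_1$ divides $K_{A\oplus R}$. Then $R^+$ and $R^-$ are nonempty, and neither of them contains all the minimal elements of a connected component of $R$.
\end{lemma}

\begin{proof}
List the elements of $A$ as $a_1,\dots,a_k$ in increasing order of label, and let
\[G_i(x;\x)=\sum_I x^{|I|}K_{R\sm I}(\x),\]
where $I$ ranges over the natural ideals of $R$ whose labels all exceed $\omega(a_i)$. Group the $(P,\omega)$-partitions $\theta$ according to $t=\max\theta(A)$ and the largest $i$ such that $\theta(a_i)=t$. This gives
\[K_P=\sum_{i=1}^k\sum_{t\geq1}x_t(x_1+\dots+x_t)^{i-1}(x_1+\dots+x_{t-1})^{k-i}\,G_i(x_t;x_{t+1},x_{t+2},\dots).\]
We compare this with
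\[H=\sum_{i=1}^k\sum_{t\geq1}x_t(x_{t+1}+x_{t+2}+\cdots)^{i-1}(x_t+x_{t+1}+\cdots)^{k-i}\,G_i(x_t;x_{t+1},x_{t+2},\dots).\]
The $i$th summand of $H$ is the generating function of the labeled poset $\{a_i\}\oplus\big(R\sqcup(A\sm\{a_i\})\big)$. So $H$ is a nonzero homogeneous element of $\QSym$. Separating the terms with $t=1$ yields
\begin{equation}\label{eq:H}
H(x,\x)=H+x\sum_{i=1}^kp_1^{i-1}(x+p_1)^{k-i}G_i(x;\x).
\end{equation}

On any finite list of values with sum zero, $H$ agrees term by term with $(-1)^{k-1}K_P$, which vanishes there by hypothesis. Hence \eqref{eq:H} vanishes at $x=-p_1$, that is,
\begin{equation}\label{eq:H2}
H=p_1^k\,G_k(-p_1;\x).
\end{equation}

If $R^+=\varnothing$, then $G_k=K_R$, so $H=p_1^kK_R$. But \eqref{eq:H} gives $\partial_-H=kp_1^{k-1}K_R$. The product rule then forces $\partial_-K_R=0$, which is false.

Next suppose that all minimal elements of a component $C$ of $R$ lie in $R^-$. Every ideal that occurs in $G_i$ is then disjoint from $C$, so $K_C$ divides $G_i$ for all $i$. By \eqref{eq:H2} and \eqref{eq:H}, it divides $H(x,\x)$, contrary to Lemma~\ref{lem:content}.

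The other two assertions follow by switching, which exchanges $R^+$ and $R^-$.
\end{proof}

\begin{thm}\label{thm:antichain}
The function $K_{A\oplus R}$ is irreducible in each of the following cases:
\begin{enumerate}[(a)]
\item every component of $R$ that meets $R^+$ has all of its minimal elements in $R^+$;
\item every component of $R$ that meets $R^-$ has all of its minimal elements in $R^-$;
\item $R$ is natural or strict.
\end{enumerate}
\end{thm}

\begin{proof}
Each hypothesis passes to the ideals of $R$. If the theorem fails, then by Lemma~\ref{lem:minimal} we may assume that $p_1$ divides $K_P$ and that $R$ is not an antichain. In cases (a) and (b), this contradicts Lemma~\ref{lem:divisible}.

In case (c), we may assume that $R$ is natural, so that $S_+$ consists of its maximal elements. Corollary~\ref{cor:ends}(a), applied to $g=p_1$, provides an element $c\in S_-\cap S_+$. Since $c\in S_-$ and $R$ is natural, $c$ is minimal in $R$ and is joined to $A$ by strict edges only. Thus $\{c\}$ is a component of $R$ contained in $R^-$, which again contradicts Lemma~\ref{lem:divisible}.
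\end{proof}

\subsection{General summands}

When neither summand is an antichain, no condition on the labeling is needed.

\begin{thm}\label{thm:ordinal}
Let $P=Q\oplus R$, where $Q$ and $R$ are finite posets that each have at least one edge. Then $K_{(P,\omega)}(\x)$ is irreducible in $\QSym$ for every labeling $\omega$.
\end{thm}

\begin{proof}
We use induction on $|P|$. Note that an ideal of $P$ either contains $Q$ or is a proper subset of $Q$, and likewise for filters and $R$.

Suppose first that a summand has a chain of three elements. By flipping and switching, we may assume that $R$ contains edges $a\lessdot b\lessdot c$, the second of which is natural. Then $a,b\notin S_+$. Hence $P\sm S_+=Q\oplus(R\sm S_+)$, and this poset has an irreducible generating function by induction. Since $Q$ has an edge, at least one of $N_-$ and $S_-$ is a proper subset of $Q$ and is therefore disjoint from $S_+$. By Corollary~\ref{cor:ends}, no irreducible factor $g$ of $K_P$ satisfies $g(\bar x)\neq0$. Lemma~\ref{lem:peel}(a) now shows that $K_P$ is irreducible.

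From now on, neither summand has a chain of three elements. Suppose that $Q$ has a natural edge and $R$ has a strict edge. Then $S_-$ is a proper subset of $Q$ that contains its minimal elements, and $N_+$ is a proper subset of $R$ that contains its maximal elements. These sets are disjoint, and removing them leaves an ordinal sum of two nonempty antichains. So $K_P$ is irreducible by Corollary~\ref{cor:bipartite} and Lemma~\ref{lem:peel}(b). Switching handles the case in which $Q$ has a strict edge and $R$ has a natural edge.

In the remaining case, all edges within $Q$ and within $R$ have the same kind, which we may take to be natural. Then $S_-$ consists of the minimal elements of $Q$, and $S_+$ consists of the maximal elements of $R$. These sets are disjoint, so no irreducible factor $g$ satisfies $g(\bar x)\neq0$. The poset $P\sm S_-$ is the ordinal sum of a nonempty antichain and $R$, so its generating function is irreducible by Theorem~\ref{thm:antichain}(c). Lemma~\ref{lem:peel}(a) completes the proof.
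\end{proof}

\begin{cor}\label{cor:uniform}
Let $P=Q\oplus R$, where $Q$ and $R$ are arbitrary nonempty labeled posets. If all edges between $Q$ and $R$ have the same kind, then $K_P$ is irreducible.
\end{cor}

\begin{proof}
If neither summand is an antichain, apply Theorem~\ref{thm:ordinal}. Otherwise, apply Theorem~\ref{thm:antichain}(a), after flipping if necessary.
\end{proof}

\section{Rooted trees and series-parallel posets}

We now apply irreducibility to the problem of recovering a labeled poset from its generating function. The use of unique factorization for this purpose follows \cite{HT, LW}.

For labeled posets $Q$ and $R$, let $Q\uparrow R$ and $Q\Uparrow R$ be the ordinal sums in which the new edges are all natural and all strict, respectively. Let $Q\vee R$ be obtained from $Q\sqcup R$ by adjoining a minimum element, joined to the minimal elements of $Q$ by natural edges and to those of $R$ by strict edges. All three come from labelings. For $Q\vee R$, we give the smallest labels to $R$ and the largest to $Q$.

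\begin{defn}
Let $\mathcal T$ be the smallest class of labeled posets that contains the empty poset and is closed under the operations $\sqcup$, $\uparrow$, $\Uparrow$, and $\vee$.
\end{defn}

The one-element poset is $\varnothing\vee\varnothing$. Starting from it, the first three operations generate the fair series-parallel posets, which include the naturally labeled series-parallel posets. A \emph{rooted tree} is a poset with a unique minimal element whose Hasse diagram is a tree. Every labeled rooted tree can be built using $\sqcup$ and $\vee$. By induction on the construction, all ideals and filters of a member of $\mathcal T$ belong to $\mathcal T$.

\begin{thm}\label{thm:distinguish}
If $P,P'\in\mathcal T$ and $K_P=K_{P'}$, then $P$ and $P'$ are isomorphic as labeled posets.
\end{thm}

\begin{proof}
The leading coefficient of $K_P(x,\x)$ is $K_{P\sm N_-}$. Iterating this, we see that the lexicographically largest monomial of any partition generating function has coefficient $1$. So proportional generating functions are equal.

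A connected member of $\mathcal T$ has the form $Q\vee R$, or else the form $Q\uparrow R$ or $Q\Uparrow R$ with $Q$ and $R$ nonempty. Its generating function is irreducible by Theorem~\ref{thm:antichain}(a) or Corollary~\ref{cor:uniform}, the one-element case being trivial. By unique factorization, the components of $P$ and $P'$ can be matched so that corresponding generating functions are equal. Using induction on $n=|P|$, we may therefore assume that $P$ and $P'$ are connected.

Suppose that $P=Q\Uparrow R$ with $0<k=|Q|<n$. By \eqref{eq:fund}, every linear extension of $P'$ has a descent at position $k$. The elements in positions $k$ and $k+1$ must then be comparable, since otherwise we could exchange them. Any two linear extensions are related by exchanges of adjacent incomparable elements, so the first $k$ elements always form the same set $Q'$. Hence $P'=Q'\oplus R'$ for some $R'$. Each edge between $Q'$ and $R'$ occupies positions $k$ and $k+1$ in some linear extension, so $P'=Q'\Uparrow R'$. The part of \eqref{eq:coprod} of bidegree $(k,n-k)$ gives $K_Q\otimes K_R=K_{Q'}\otimes K_{R'}$. By induction, $Q\cong Q'$ and $R\cong R'$. The same argument applies to $\uparrow$, and with $P$ and $P'$ exchanged.

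In the remaining case, $P=Q\vee R$ and $P'=Q'\vee R'$. A nonempty natural ideal of $P$ consists of the minimum element and a natural ideal of $Q$, so
\[K_P(x,\x)-K_P(\x)=x\,K_Q(x,\x)\,K_R(\x).\]
By Lemma~\ref{lem:content}, $K_R$ is a greatest common divisor of the coefficients of this polynomial in $x$. Hence $K_R=K_{R'}$, and then $K_Q=K_{Q'}$. The result follows by induction.
\end{proof}

In particular, Conjecture 1.3 of \cite{ADM} holds.

\begin{cor}
Two labeled rooted trees with the same partition generating function are isomorphic as labeled posets.
\end{cor}

The flipped version of $\vee$ cannot be added to the definition of $\mathcal T$. Indeed, the three-element rooted tree with one edge of each kind at its root has the same generating function as its flip; see \cite[Section 5]{LW}.

\section{Oriented posets}

An \emph{oriented poset} \cite{McNamara} is a poset in which each edge is declared natural or strict, whether or not a labeling realizes this choice. Its generating function is defined as before and is quasisymmetric. We show that the factor $p_1$ in Lemma~\ref{lem:minimal} really can occur in this setting.

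Let $O$ be the oriented poset on the left below, and let $X$ be the labeled poset on the right. Strict edges are drawn in bold.
\[
\begin{tikzpicture}[v/.style={draw,circle,minimum size=.55cm,inner sep=0pt}]
\node (s) [v] at (0,0) {$\hat0$};
\node (a) [v] at (-1.5,1.2) {$a$};
\node (b) [v] at (-.5,1.2) {$b$};
\node (c) [v] at (.5,1.2) {$c$};
\node (d) [v] at (1.5,1.2) {$d$};
\node (t) [v] at (0,2.4) {$\hat1$};
\draw (s)--(a) (s)--(b) (a)--(t) (c)--(t);
\draw [line width=1.8pt] (s)--(c) (s)--(d) (b)--(t) (d)--(t);
\node (x1) [v] at (4.2,0) {$1$};
\node (x4) [v] at (5.8,0) {$4$};
\node (x3) [v] at (5,1.2) {$3$};
\node (x2) [v] at (4.2,2.4) {$2$};
\node (x5) [v] at (5.8,2.4) {$5$};
\draw (x1)--(x3) (x3)--(x5);
\draw [line width=1.8pt] (x4)--(x3) (x3)--(x2);
\end{tikzpicture}
\]
Writing $s=\theta(\hat0)$ and $t=\theta(\hat1)$, the conditions on an $O$-partition are
\[s\leq\theta(a)\leq t,\qquad s\leq\theta(b)<t,\qquad s<\theta(c)\leq t,\qquad s<\theta(d)<t.\]
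No labeling realizes $O$, since it would satisfy $\omega(\hat0)<\omega(a)<\omega(\hat1)<\omega(d)<\omega(\hat0)$.

\begin{thm}\label{thm:oriented}
The connected oriented poset $O$ satisfies $K_O=p_1K_X$.
\end{thm}

\begin{proof}
We work in $N$ variables. Let $z_i=x_1+\dots+x_i$, with $z_0=0$, and let $V(u_1,u_2,u_3,u_4)=\prod_{i<j}(u_j-u_i)$. Summing first over the values at $a$, $b$, $c$, and $d$ gives
\begin{align*}
K_O&=\sum_{s<t}x_sx_t(z_t-z_{s-1})(z_{t-1}-z_{s-1})(z_t-z_s)(z_{t-1}-z_s)\\
&=\sum_{1\leq s<t\leq N}V(z_{s-1},z_s,z_{t-1},z_t).
\end{align*}
Similarly, if $s$ denotes the value at the central element of $X$, then
\[p_1K_X=z_N\sum_{s}x_sz_{s-1}z_s(z_N-z_{s-1})(z_N-z_s)=\sum_{1\leq s<N}V(0,z_{s-1},z_s,z_N).\]
Both sums vanish for $N=1$, so it is enough to compare their increments from $N-1$ to $N$.

Put $u=z_{N-1}$ and $w=z_N$. The $5\times5$ matrix with rows $(1,1,z,z^2,z^3)$, for $z=0,z_{s-1},z_s,u,w$, is singular. Expanding its determinant along the first column gives
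\begin{multline*}
V(z_{s-1},z_s,u,w)=V(0,z_{s-1},z_s,w)-V(0,z_{s-1},z_s,u)\\
+V(0,z_s,u,w)-V(0,z_{s-1},u,w).
\end{multline*}
Sum this over $1\leq s<N$. The left side becomes the increment of $K_O$, and the first two terms on the right become the increment of $p_1K_X$. The last two terms telescope to $V(0,u,u,w)-V(0,0,u,w)=0$.
\end{proof}

The identity between the two sums of Vandermonde products is classical. For positive $x_i$, each sum is six times the volume of a three-dimensional cyclic polytope, computed from one of its two extreme triangulations (see \cite{Rambau}).

The poset $O$ is an ordinal sum with an antichain, and it satisfies none of the hypotheses of Theorem~\ref{thm:antichain}. We do not know whether a labeled poset can behave in the same way.

\begin{quest}
Is there a labeled poset $A\oplus R$, with $A$ a nonempty antichain and $R$ nonempty, whose generating function is divisible by $p_1$?
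\end{quest}

An example would answer the question of McNamara and Ward in the negative. If there is none, then Lemma~\ref{lem:minimal} and Theorem~\ref{thm:ordinal} give irreducibility for every labeling of every ordinal sum of two nonempty posets.

\end{document}
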